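\documentclass[11pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem*{defn}{Definition}
\newtheorem*{hyp}{Hypotheses}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\n}{\mathrm{n}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Exponential stability for second order problems with localized memory.}
\author{Claude}
\date{Autonomous unpublished manuscript}

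\begin{document}
\maketitle

\begin{abstract}
\noindent\textbf{Abstract.} We study when a memory term acting on only a part of a body stabilizes it exponentially. For a class of bounded monotone operator-valued kernels, which need neither commute nor be strictly positive, exponential stability is equivalent to exact observability of the problem without memory. For weakly singular kernels this equivalence fails, already for a string. We prove that the geometric control condition nevertheless stabilizes the wave equation with such kernels, for instance $t^{-\alpha}e^{-\delta t}$ with any $\alpha<1$, if the viscoelastic part is cut out by finitely many $C^{1,\gamma}$-domains and polytopes in arbitrary position. The coefficient may jump at the interface. For continuous coefficients we find the optimal modulus of continuity.
\end{abstract}

{\footnotesize
\noindent\textbf{Keywords and phrases:} Exponential stability, integro-differential equations, singular kernels, observability, geometric control condition, frequency domain methods.

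\noindent\textbf{Mathematics subject classification 2010:} 35B40; 45K05; 74D05; 93B07\par}

\tableofcontents

\section{Introduction}

In Picard's theory of evolutionary equations \cite{Pic}, memory is described by an analytic function of the time derivative $\partial_0$. Exponential stability then amounts to a resolvent bound on a half-plane reaching beyond the imaginary axis. Trostorff \cite{Tro} developed this approach for second order problems and applied it to integro-differential equations, extending results of \cite{Pru09,CS,ANP}. His kernels are operator-valued, but their values commute and they dissipate in every direction of the state space. We consider
\begin{equation}\label{eq:abs}
\partial_0^2u+C^*(1-k\ast)Cu=f
\end{equation}
for monotone kernels $k$ without these two restrictions. The model case is the Dirichlet problem
\begin{equation}\label{eq:wave}
\partial_0^2u-\Delta u+\dive\big(b(x)\,g\ast\nabla u\big)=f\quad\text{in }\R\times\Omega,
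\end{equation}
which describes a body that is viscoelastic where $b>0$ and purely elastic elsewhere.

For friction in place of memory the situation is well understood. Exponential stability is equivalent to exact observability of the undamped problem \cite{Har}, and for waves it follows from the geometric control condition of Bardos, Lebeau and Rauch \cite{BLR}. Localized memory was treated for strings in \cite{LL}, by multipliers in \cite{MP}, together with friction in \cite{CO}, and by microlocal methods in \cite{CDJS}. The closest result known to us is due to Gagnon \cite{Gag}. He points out a difficulty in the earlier propagation arguments and proves that geometric control stabilizes \eqref{eq:wave} if $b$ is continuous and $g\in W^{1,1}\cap C^1$ satisfies $g'\le-\delta g$. This excludes bodies made of two materials, as well as the unbounded kernels of fractional viscoelasticity. For memory acting on the velocity through a bounded operator, decay is characterized in \cite{Bom}.

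Our purpose is to find out how far the theory for friction carries over to memory. For bounded kernels it does so in full: Theorem \ref{thm:obs} states that \eqref{eq:abs} is exponentially stable if and only if the strain of the undamped problem is exactly observable through the kernel. For unbounded kernels it does not. For each such $g$ in our class there is a string whose viscoelastic part is a union of intervals and which is not exponentially stable (Theorem \ref{thm:counter}). Hence the shape of the viscoelastic part matters. Our main result, Theorem \ref{thm:main}, shows that geometric control is sufficient in every dimension if this part is the trace on $\Omega$ of a finite union of $C^{1,\gamma}$-domains and polytopes. The interface may have edges and corners and may meet $\partial\Omega$ in any way. This contrasts with Kelvin--Voigt damping, where a jump at a smooth interface leaves only polynomial decay \cite{BS1}. The same theorem covers continuous coefficients, and for $g(t)\sim t^{-\alpha}$ the H\"older exponent $\alpha$ turns out to be the exact threshold.

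At frequency $\lambda$ the memory acts like a friction of strength $\lambda\int_0^{1/\lambda}g$. If $g$ is unbounded, this term is too large to serve as a source in the known propagation theorems. Burq and Sun \cite{BS2} met the same difficulty for Kelvin--Voigt damping and resolved it by commuting the square root of a regular coefficient through the test operators. We adopt their idea of placing one square root on each side of the inner product, but our coefficient cannot be commuted. Instead we prove that a wave which is small on the viscoelastic part is equally small a few wavelengths outside it, and we show that this suffices to propagate its defect measure.

Section 2 introduces the kernels and reduces exponential stability to an estimate for the problem without memory. Section 3 treats bounded kernels. Section 4 contains the main theorem and the counterexample. Hilbert spaces are complex, inner products $\langle\cdot|\cdot\rangle$ are linear in the second argument, and $c$ denotes positive constants which may change from line to line.

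\section{Evolutionary problems with memory}

Let $C:D(C)\subseteq H_0\to H_1$ be a densely defined closed operator between Hilbert spaces with $|u|\le c|Cu|$. We write $\V$ for $D(C)$ with the norm $|Cu|$ and extend $C^*$ to the dual map from $H_1$ onto the antidual $\V'$.

\subsection{The kernels}

For $k:\R_{>0}\to L(H_1)$ and real $\lambda\neq0$ we define, with integrals in the weak sense,
\[
k_\lambda:=|\lambda|\int_0^{1/|\lambda|}k(t)\dd t,\qquad D_\lambda:=\lambda\int_0^\infty\sin(\lambda t)k(t)\dd t .
\]

\begin{hyp}\leavevmode
\begin{enumerate}[(a)]
\item $k(t)=k(t)^*\ge0$, and $t\mapsto e^{\delta t}k(t)$ is non-increasing for some $\delta>0$.
\item $\int_0^\infty k(t)\dd t\le1-c_0$ for some $c_0>0$.
\item For each $\lambda_0>0$ there is $c$ with $k_\lambda\le cD_\lambda$ for all $|\lambda|\ge\lambda_0$.
\end{enumerate}
\end{hyp}

\begin{example}\label{ex:kernels}
Assume (a) and (b), and let $\varphi:=\langle x|k(\cdot)x\rangle$. Integration by parts gives, for any $t_0>0$,
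\[
\langle x|D_\lambda x\rangle=-\int_0^\infty(1-\cos\lambda t)\dd\varphi(t)\ge\delta\varphi(t_0)\int_0^{t_0}(1-\cos\lambda t)\dd t .
\]
Thus $k(t_0)\le cD_\lambda$ for $|\lambda|\ge\lambda_0$. It follows that (c) holds in the following two cases.
\begin{enumerate}[(i)]
\item There is $t_0>0$ with $k(t)\le ck(t_0)$ for all $t>0$. This includes all bounded scalar kernels.
\item $k$ is convex and $\int_0^rk\le crk(r)$ for $0<r\le t_0$. Indeed, put $r:=\pi/(2|\lambda|)$. Since $-\varphi'$ is non-increasing, $\int_r^\infty\cos(\lambda t)(-\varphi')\dd t\le0$, and so $D_\lambda\ge k(r)$. This settles $r\le t_0$. For the remaining $\lambda$ we use $\int_0^\infty k\le c\int_0^{t_0}k\le ck(t_0)$.
\end{enumerate}
Case (ii) includes suitable multiples of $t^{-\alpha}e^{-\delta t}$ for $0<\alpha<1$.
\end{example}

From now on $k$ satisfies (a)--(c). We put $|x|_\lambda:=|(1+k_\lambda)^{1/2}x|$ and $|x|_\lambda^*:=|(1+k_\lambda)^{-1/2}x|$.

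\begin{lem}\label{lem:sector}
The function $K(z):=\int_0^\infty e^{-zt}k(t)\dd t$ is analytic for $\Re z>-\delta$, and
\[
|\lambda K(z)x|_\lambda^*\le c|k_\lambda^{1/2}x|\qquad(\lambda\ne0,\ |z-\ii\lambda|\le\delta/2,\ x\in H_1).
\]
\end{lem}

\begin{proof}
By polarization it is enough to show $|\int_0^\infty e^{-zt}\varphi|\le c\int_0^{1/|\lambda|}\varphi$ for $\varphi$ as above. From (a) we get $\int_0^\infty e^{\delta't}\varphi\le c\int_0^{1/\delta}\varphi$ for each $\delta'<\delta$. This gives analyticity and the case $|\lambda|\le\delta$. Otherwise $|\Im z|\ge|\lambda|/2$. As $e^{-t\Re z}\varphi(t)$ is non-increasing, the integral over $t>1/|\lambda|$ is at most $c\varphi(1/|\lambda|)/|\lambda|$. Both this number and the integral over $t<1/|\lambda|$ are bounded by $c\int_0^{1/|\lambda|}\varphi$.
\end{proof}

\subsection{Well-posedness and exponential stability}

Let $H_\rho(\R;H)$ be the $L_2$-space for the weight $e^{-2\rho t}$. The Fourier--Laplace transform turns \eqref{eq:abs} into multiplication by
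\[
P(z):=z^2+C^*(1-K(z))C:\V\to\V'.
\]
For $z=\rho+\ii\lambda$ with $\rho\ge0$ we have $\Re K(z)\le1-c_0$ and, by monotonicity, $\lambda\Im K(z)\le0$. Hence
\[
\Re\langle zu|P(z)u\rangle\ge\rho\,(|zu|^2+c_0|Cu|^2).
\]
So $P(z)$ is invertible for $\Re z>0$, and $T(z):=(zP(z)^{-1},CP(z)^{-1})\in L(H_0,H_0\oplus H_1)$ has norm at most $c/\Re z$. Consequently \eqref{eq:abs} has a causal solution $u$ for every $f\in H_\rho(\R;H_0)$, $\rho>0$.

\begin{defn}[cp.\ \cite{Tro}]
Problem \eqref{eq:abs} is \emph{exponentially stable} if there is $\rho_1>0$ such that, for $0\le\rho'<\rho_1$ and $\rho>0$, the functions $\partial_0u$ and $Cu$ lie in $H_{-\rho'}$ whenever $f\in H_{-\rho'}\cap H_\rho$.
\end{defn}

By the representation of causal shift-invariant operators as bounded analytic multipliers, this holds if and only if $T$ has a bounded analytic extension to some half-plane $\Re z>-\rho_1$ with $\rho_1>0$; see Theorem 2.6 and the proof of Theorem 2.7 in \cite{Tro}. The following criterion involves the kernel only through its mean values.

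\begin{thm}\label{thm:crit}
The following statements are equivalent:
\begin{enumerate}[(i)]
\item Problem \eqref{eq:abs} is exponentially stable.
\item For each $\lambda_0>0$ there is $c$ such that, for $|\lambda|\ge\lambda_0$, $u\in\V$, $f\in H_0$ and $F\in H_1$,
\[
(C^*C-\lambda^2)u=f+\lambda^{-1}C^*F\quad\Longrightarrow\quad|\lambda u|\le c\big(|f|+|F|_\lambda^*+|k_\lambda^{1/2}Cu|\big).
\]
\end{enumerate}
\end{thm}

\begin{proof}
For $|\lambda|\ge\lambda_0$, Hypothesis (c) gives
\begin{equation}\label{eq:diss}
|k_\lambda^{1/2}Cu|^2\le c\langle Cu|D_\lambda Cu\rangle=c\lambda\Im\langle u|P(\ii\lambda)u\rangle .
\end{equation}

(i)$\Rightarrow$(ii): Let $u,f,F$ be as in (ii). Since $T$ is bounded, $P(\rho-\ii\lambda)^{-1}u$ has a weak limit point $w\in\V$ as $\rho\downarrow0$. It satisfies $P(-\ii\lambda)w=u$ and $|\lambda w|+|Cw|\le c|u|$. By \eqref{eq:diss} also $|Cw|_\lambda\le c|u|$. Therefore
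\[
|u|^2=\langle w|P(\ii\lambda)u\rangle=\langle w|f\rangle+\lambda^{-1}\langle Cw|F-\lambda K(\ii\lambda)Cu\rangle ,
\]
and Lemma \ref{lem:sector} yields (ii).

(ii)$\Rightarrow$(i): By (b), $P(0)$ is invertible. We fix $\lambda_0$ such that $P(z)$ is invertible for $|z|\le2\lambda_0$. Let $|\lambda|\ge\lambda_0$ and $P(\ii\lambda)u=f+\lambda^{-1}C^*F$. Put $X:=|\lambda u|+|Cu|_\lambda$ and $Y:=|f|+|F|^*_\lambda$. Testing with $u$ and taking imaginary and real parts, we get
\[
|k_\lambda^{1/2}Cu|^2\le cXY,\qquad c_0|Cu|^2\le|\lambda u|^2+cXY .
\]
Applying (ii) with $F+\lambda K(\ii\lambda)Cu$ in place of $F$ gives $|\lambda u|\le c(Y+|k_\lambda^{1/2}Cu|)$. So $X\le c(Y+\sqrt{XY})$, which means that
\begin{equation}\label{eq:E}
P(z)u=f+\lambda^{-1}C^*F\quad\Longrightarrow\quad|\lambda u|+|Cu|_\lambda\le c(|f|+|F|_\lambda^*)
\end{equation}
holds for $z=\ii\lambda$. Now let $z=\rho+\ii\lambda$ with $|\rho|\le\delta/4$. By Lemma \ref{lem:sector} and Cauchy's estimate,
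\[
|(z^2+\lambda^2)u|+|\lambda(K(z)-K(\ii\lambda))Cu|_\lambda^*\le c|\rho|X .
\]
Hence \eqref{eq:E} persists for $|\rho|\le\rho_1$, where $\rho_1\in\,]0,\lambda_0]$ does not depend on $\lambda$. As $C^*$ maps onto $\V'$, the operators $P(\rho+\ii\lambda)$, $|\rho|\le\rho_1$, are uniformly bounded below. They are invertible for $\rho>0$, and so for all these $\rho$ by the method of continuity. Thus $T$ is bounded and analytic for $\Re z>-\rho_1$.
\end{proof}

\begin{rem}\label{rem:energy}
Assume that \eqref{eq:abs} is exponentially stable.
\begin{enumerate}[(a)]
\item It remains so if a delay term $\kappa\,\partial_0u(\cdot-d)$ is added, for all $d>0$ and all $|\kappa|$ below a bound independent of $d$. This follows from the Neumann series for $1+\kappa e^{-dz}zP(z)^{-1}$, as in \cite[Section 4]{Tro}.
\item Let $k(t)=g(t)B^2$ with $B=B^*$ and $g$ scalar and locally absolutely continuous. Dafermos' history formulation \cite{Daf,CP}, which is used in \cite{Gag}, is the contraction semigroup on $\V\oplus H_0\oplus L_2(g\dd s;H_1)$ generated by
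\[
(u,v,\eta)\mapsto\Big(v,\ -C^*\big((1-K(0))Cu+B\textstyle\int g\eta\big),\ BCv-\eta'\Big),\qquad\eta(0)=0 .
\]
Put $\zeta(s):=\int_0^se^{-\ii\lambda(s-r)}f_3(r)\dd r$. The resolvent equation at $\ii\lambda$ with data $(f_1,f_2,f_3)$ reduces to $\ii\lambda u=v+f_1$, $\eta(s)=\frac{1-e^{-\ii\lambda s}}{\ii\lambda}BCv+\zeta(s)$ and
\[
P(\ii\lambda)v=\ii\lambda f_2-C^*\big((1-K(0))Cf_1+\ii\lambda B\textstyle\int g\zeta\big).
\]
By monotonicity, $|\zeta|+|\lambda\int g\zeta|\le c|f_3|$. So \eqref{eq:E}, applied to $v/\lambda$, bounds the resolvent for $|\lambda|\ge\lambda_0$. For small $|\lambda|$ we invert $P(\ii\lambda)$ and recover $u$ from the second component. By the Gearhart--Pr\"uss theorem \cite{Pru84}, the energy decays exponentially for all initial values and histories.
\end{enumerate}
\end{rem}

\section{Bounded kernels and observability}

For the kernels of Example \ref{ex:kernels}(i), the criterion no longer depends on the shape of the kernel. This gives the counterpart for memory of Haraux's theorem \cite{Har}.

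\begin{thm}\label{thm:obs}
Let $k$ satisfy (a) and (b), and assume $k(t)\le ck(t_0)$ for some $t_0>0$ and all $t>0$. Put $B:=k(t_0)^{1/2}$. Then \eqref{eq:abs} is exponentially stable if and only if there are $t_1,c>0$ such that every finite energy solution of $w''+C^*Cw=0$ satisfies
\begin{equation}\label{eq:obs}
|w'(0)|^2+|Cw(0)|^2\le c\int_0^{t_1}|BCw(t)|^2\dd t .
\end{equation}
\end{thm}

\begin{proof}
The pair $(w',Cw)$ evolves under the skew-selfadjoint, boundedly invertible operator $\mathcal A(v,q):=(-C^*q,Cv)$ on $H_0\oplus R(C)$. By the Hautus test for unitary groups \cite[Theorem 5.1]{Mil}, \eqref{eq:obs} holds for some $t_1$ if and only if
\begin{equation}\label{eq:hautus}
|(v,q)|\le c\big(|(\mathcal A-\ii\lambda)(v,q)|+|Bq|\big)\qquad(\lambda\in\R,\ (v,q)\in D(\mathcal A)).
\end{equation}
This estimate is automatic for small $|\lambda|$. For $|\lambda|\ge\lambda_0$ we have $c^{-1}B^2\le k_\lambda\le cB^2$, so the conclusion in Theorem \ref{thm:crit}(ii) reads $|\lambda u|\le c(|f|+|F|+|BCu|)$. We may assume $F\in R(C)$ there. The substitution $v=\ii\lambda u$, $q=Cu-F/\lambda$ identifies the equation in (ii) with $(\mathcal A-\ii\lambda)(v,q)=(-f,\ii F)$. Testing that equation with $u$ gives $|q|\le c(|v|+|f|+|F|)$. Hence (ii) and \eqref{eq:hautus} are equivalent.
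\end{proof}

\begin{rem}
No compactness, commutativity or regularity of coefficients is needed. A general instantaneous modulus $A=A^*\ge c$ is included by passing to $A^{1/2}C$ and $A^{-1/2}kA^{-1/2}$. Thus every observability inequality for the strain of an elastic body, plate or beam yields a stability theorem for localized memory, and conversely.
\end{rem}

\section{The wave equation with a localized convolution integral}

Let $\Omega\subseteq\R^n$ be a bounded domain with smooth boundary and outer normal $\n$, and let $C$ be the gradient on $H^1_0(\Omega)$. Let $g\not\equiv0$ be a scalar kernel satisfying (a)--(c), and let $b:\Omega\to[0,1]$ be a Borel function. We write $\|\cdot\|$ for $L_2$-norms and $\langle x\rangle:=(1+|x|^2)^{1/2}$, and we put
\[
\beta_h:=\frac1h\int_0^hg,\qquad V:=\beta_hb .
\]
The number $\beta_h$ is positive and non-increasing in $h$. Taking $h=1/|\lambda|$ and replacing $u$ by $hu$ in Theorem \ref{thm:crit}, we see that \eqref{eq:wave} is exponentially stable if and only if, for each $h_0$, uniformly in $h\le h_0$ and $u\in H_0^1(\Omega)$,
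\begin{equation}\label{eq:test}
(-h^2\Delta-1)u=hf+h^2\dive F\ \Longrightarrow\ \|u\|\le c\big(\|f\|+\|(1+V)^{-1/2}F\|+\|V^{1/2}h\nabla u\|\big).
\end{equation}
We shall use that
\begin{equation}\label{eq:beta}
h\beta_h\log(2/h)\le c\qquad(0<h\le1).
\end{equation}
Indeed, (c) gives $h\beta_h\le c\int_0^{\pi h}\sin(t/h)g(t)\dd t\le ch^{-1}\int_0^{\pi h}tg(t)\dd t$, whence $\int_0^1\beta_s\dd s<\infty$ by Fubini's theorem. As $s\beta_s$ is non-decreasing, \eqref{eq:beta} follows.

\subsection{Admissible coefficients}

A \emph{modulus} is a non-decreasing function $\varpi:\R_{>0}\to\,]0,1]$ such that $\varpi(r)/r$ is non-increasing. We put $\varpi(0):=0$ and say that $b$ has modulus $\varpi$ if $|b(x)-b(z)|\le\varpi(|x-z|)$.

\begin{defn}
We call $b$ \emph{admissible} if $c^{-1}b\le b_1+\dots+b_m\le cb$ on $\Omega$, where each $b_j$ is
\begin{enumerate}[(I)]
\item the indicator function of a bounded $C^{1,\gamma}$-domain in $\R^n$, $\gamma>0$, or
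\item the indicator function of a bounded open convex polytope in $\R^n$, $n\ge2$, or
\item a non-negative function having a modulus $\varpi$ with $\sup_{h\le1}\beta_h\varpi(h)<\infty$.
\end{enumerate}
Let $\omega$ be the set of points of $\overline\Omega$ near which $b$ is essentially bounded below by a positive constant. The \emph{geometric control condition} holds if the base projection of every maximal generalized bicharacteristic of $\overline\Omega$ (see \cite{BLR,BDL}) meets $\omega$.
\end{defn}

If $g$ is bounded, then $\varpi=1$ is allowed in (III), and every $b$ is admissible. Lipschitz functions are admissible for every $g$, and $\alpha$-H\"older functions are admissible if $g(t)\le ct^{-\alpha}$.

Until the end of Subsection 4.3, $b$ is admissible and $h\le1$. Let $\Sigma$ be the union of the $(n-2)$-dimensional faces of the polytopes in (II), and put $\sigma(x):=\langle\dist(x,\Sigma)/h\rangle^{-3}$. If there are no polytopes, we put $\sigma:=0$.

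\begin{lem}\label{lem:slab}
There are $c,N$ such that for all $h$ and $z\in\Omega$ there is a unit vector $e$ with
\[
V(z)\le c\big(1+V(x)+\beta_h\sigma(x)\big)\Big\langle\frac{x-z}h\Big\rangle^N\qquad\text{for all }x\in\Omega\text{ with }h<(x-z)\cdot e<2h .
\]
\end{lem}

\begin{proof}
Choosing $j$ with $b_j(z)$ maximal, we may assume $b=b_j$ and $b(z)>0$. In case (III) any $e$ will do, since $\varpi(r)\le(1+r/h)\varpi(h)$. In the other cases only points $x$ with $b(x)=0$ need attention.

In case (I) there is $e$ such that the domain contains all $x$ with $(x-z)\cdot e>c|x-z|^{1+\gamma}$. So $b(x)=0$ forces $h\le c|x-z|^{1+\gamma}$, and then $\beta_h\le1/h\le c(|x-z|/h)^{1+1/\gamma}$.

In case (II), for a large constant $c$, the ball around $z$ of radius $\dist(z,\Sigma)/c$ meets at most one facet. Let $e$ be the inner normal of that facet, or arbitrary if there is none. Then $b(x)=0$ forces $x$ to lie outside the ball. Hence $\dist(x,\Sigma)\le c|x-z|$, and $\sigma(x)\langle(x-z)/h\rangle^3$ is bounded below.
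\end{proof}

\subsection{Estimates near the viscoelastic part}

We first consider $U\in H^1(\R^n)$ and $G=(G_0,G_1)\in L_2$ with
\begin{equation}\label{eq:free}
(-h^2\Delta-1)U=G_0+h\dive G_1\quad\text{in }\R^n .
\end{equation}
Let $I$ be a convex set of diameter at most $ch$ containing a ball of radius $h/c$. Testing \eqref{eq:free} with a bump function on that ball bounds a mean value of $U$. So Poincar\'e's inequality gives
\begin{equation}\label{eq:poin}
\|U\|_{L_2(I)}\le c\big(\|h\nabla U\|_{L_2(I)}+\|G\|_{L_2(I)}\big).
\end{equation}
The next lemma says that a slab of the width of a wavelength controls its surroundings.

\begin{lem}\label{lem:cauchy}
Let $\Lambda:=13$, $S:=\{x\,|\,1<x_n<2\}$ and $M\in\mathbb N$. If \eqref{eq:free} holds with $h=1$, then
\[
\int_{\R^n}e^{-\Lambda|x|}\big(|U|^2+|\nabla U|^2\big)\le c_M\Big(\int_S\langle x\rangle^{-2M}|\nabla U|^2+\int_{\R^n}\langle x\rangle^{-2M}|G|^2\Big).
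\]
\end{lem}

\begin{proof}
Denote the bracket on the right by $E^2$. By \eqref{eq:poin}, $\int_S\langle x\rangle^{-2M}|U|^2\le cE^2$. We use that a Fourier multiplier acts on $L_2$ with weight $\langle x\rangle^{-2M}$, with norm controlled by the $C^M$-norm of its symbol. Write $x=(x',x_n)$ and choose $\chi\in C_c^\infty(\{|\xi'|<3\})$ equal to $1$ for $|\xi'|\le2$. The function $U_2:=(1-\chi(D'))U$ is obtained from the right-hand side of \eqref{eq:free} by the multiplier $(1-\chi(\xi'))/(|\xi|^2-1)$. Hence $\|\langle x\rangle^{-M}(U_2,\nabla U_2)\|\le cE$.

The pair $Z:=\chi(D')(U,\partial_nU+G_{1,n})$ solves
\[
\partial_nZ=\mathcal B(D')Z-\chi(D')\begin{pmatrix}G_{1,n}\\G_0+\dive'G_1'\end{pmatrix},\qquad\mathcal B(\xi'):=\begin{pmatrix}0&1\\|\xi'|^2-1&0\end{pmatrix}.
\]
On $|\xi'|\le4$, each $\xi'$-derivative of $e^{y\mathcal B(\xi')}$ is $O(e^{5|y|})$. We apply Duhamel's formula in $L_2(\R^{n-1})$ with weight $\langle x'\rangle^{-2M}$, starting from $x_n=y_0$, and average over $y_0\in\,]1,2[$. On $|x_n|\le t$ the weights $\langle x'\rangle^{-M}$ and $\langle x\rangle^{-M}$ differ by at most a power of $t$. Together with the bound for $U_2$ this gives
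\[
\int_{|x|<t}|U|^2+|\nabla U|^2\le ce^{12t}E^2\qquad(t\ge2).
\]
Multiplying by $e^{-13t}$ and summing over integers $t$ proves the lemma.
\end{proof}

We replace $V$ by a majorant which varies only by bounded factors within a wavelength:
\[
W(x):=1+\sup_{z\in\Omega}V(z)e^{-\Lambda|x-z|/h}.
\]
Then $1+V\le W\le2/h$ and $|h\nabla W|\le\Lambda W$. Let $u\in H^2(\Omega)\cap H_0^1(\Omega)$ satisfy
\begin{equation}\label{eq:set}
(-h^2\Delta-1)u=hf,\qquad\|u\|\le2,\quad\|W^{-1/2}f\|\le1,\quad\|V^{1/2}h\nabla u\|\le1 .
\end{equation}
We extend $u$ by zero to $\R^n$. Our aim is a bound, uniform in $h$, for
\[
\Phi:=\Big(\int W\big(|u|^2+|h\nabla u|^2\big)\Big)^{1/2}.
\]
From \eqref{eq:set} we get $\|hf\|^2\le2h$ and $\|h\nabla u\|\le c$. For real smooth $\phi$, the Rellich--Morawetz multiplier $\nabla\phi\cdot\nabla\bar u+\frac12\Delta\phi\,\bar u$ yields
\begin{align*}
\mathcal M(\phi)&:=\int\nabla^2\phi(h\nabla u,h\nabla\bar u)-\frac{h^2}4\int\Delta^2\phi\,|u|^2\\
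&\phantom{:}=\frac12\int_{\partial\Omega}\partial_\n\phi\,|h\partial_\n u|^2+\Re\int_\Omega f\Big(\nabla\phi\cdot h\nabla\bar u+\frac h2\Delta\phi\,\bar u\Big).
\end{align*}
Choosing first a fixed $\phi$ with $\partial_\n\phi=1$, we obtain
\begin{equation}\label{eq:mor}
\|h\partial_\n u\|^2_{L_2(\partial\Omega)}\le c(1+\Phi),\qquad\text{and then}\qquad\mathcal M(\phi)\le c(1+\Phi)\ \text{ if }|\nabla\phi|+h|\Delta\phi|\le c .
\end{equation}
In $\R^n$ we have $(-h^2\Delta-1)u=hf1_\Omega+h^2\partial_\n u\,\delta_{\partial\Omega}$. By the trace inequality $h\|\theta\|^2_{L_2(\partial\Omega)}\le c(\|\theta\|^2+\|h\nabla\theta\|^2)$ and the Riesz representation theorem, $u$ satisfies \eqref{eq:free} with
\begin{equation}\label{eq:G}
\|G\|^2\le ch(1+\Phi).
\end{equation}
It is essential that these bounds are only linear in $\Phi$. The same is true near the edges.

\begin{lem}\label{lem:edge}
If \eqref{eq:set} holds, then $\beta_h\int\sigma|h\nabla u|^2\le c(1+\Phi)$.
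\end{lem}

\begin{proof}
Put $\Xi:=(1+\Phi)\log(2/h)$. Let $\mathcal P$ be one of the polytopes and $\mathcal F$ one of its $(n-2)$-dimensional faces. The proof has three steps.

Step 1: Subspaces of codimension three. Let $E$ be such an affine subspace, $d:=\dist(\cdot,E)$, and let $\nabla_E^\perp$ be the gradient in the directions orthogonal to $E$. For $r\ge h$, the function $\phi:=(d^2+r^2)^{1/2}$ has Hessian at least $r^2\phi^{-3}$ on these directions, and $\Delta^2\phi=-15r^4\phi^{-7}$. Summing \eqref{eq:mor} over the $O(\log(2/h))$ relevant values $r=2^jh$, we get
\begin{equation}\label{eq:codim3}
\int\frac{|h\nabla_E^\perp u|^2}{d+h}+\frac{h^2|u|^2}{(d+h)^3}\le c\,\Xi .
\end{equation}

Step 2: The face. Write $x=(x_\perp,x'')$, with polar coordinates $(r,\theta)$ for $x_\perp\in\R^2$, so that $\mathcal F=\{r=0,\ \ell_i(x'')\ge0\text{ for all }i\}$. Here the $\ell_i$ are affine with unit gradient, and there are none if $n=2$. Put $E_i:=\{r=0,\ \ell_i=0\}$, $\tilde r:=(r^2+h^2)^{1/2}$ and
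\[
\chi:=\prod_i\chi_0\big(\ell_i/(A\tilde r)\big),
\]
where $\chi_0$ is smooth and increases from $0$ to $1$ on $[1,2]$. We take $A$ large. Then on $\supp\chi$, for $r$ below a fixed constant, the circle through $x$ with $r$ and $x''$ fixed meets $\mathcal P$ in a fixed arc $\Theta$, given by the dihedral angle. The lowest Dirichlet eigenvalue of the complementary arc exceeds $1/4$. So there are $\kappa>1/4$ and $c$ such that, for periodic $w$,
\begin{equation}\label{eq:circle}
\kappa\int_0^{2\pi}|w|^2\dd\theta\le\int_0^{2\pi}|\partial_\theta w|^2\dd\theta+c\int_\Theta|w|^2\dd\theta .
\end{equation}

Let $p:\R\to[0,1]$ be smooth, equal to $1$ on $\R_{\le0}$ and to $0$ on $\R_{\ge1}$. For $\eps>0$ define
\[
\psi(r):=\exp\int_0^{t}p(\eps s)\dd s\quad\text{with }t=\log(r/h),\qquad\phi_0(r):=\int_0^r\psi .
\]
Then $\psi$ is bounded and non-decreasing, and $\psi=r/h$ for $r\le h$. Hence $\nabla^2\phi_0(\nabla u,\nabla\bar u)\ge\psi r^{-3}|\partial_\theta u|^2$. Moreover, $\Delta^2\phi_0=0$ for $r\le h$, and
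\[
r^3\Delta^2\phi_0=(\partial_t-1)^2(\partial_t+1)\psi=\big((1-p)^2(1+p)+O(\eps)\big)\psi\le(1+c\eps)\psi .
\]
We fix $\eps$ with $1+c\eps<4\kappa$. The function $m:=\min\{\psi r^{-3},h^{-3}\}$ is comparable to $\tilde r^{-3}$, and it equals $\psi r^{-3}$ for $r\ge h$.

We apply \eqref{eq:mor} to $\chi\phi_0$, using $|\nabla^j\phi_0|\le c\tilde r^{1-j}$ and $|\nabla^j\chi|\le c\tilde r^{-j}$. Where the $i$-th factor of $\chi$ is differentiated, we have $\dist(x,E_i)+h\le c\tilde r$. The corresponding terms of the Hessian involve only directions orthogonal to $E_i$, for those $i$ whose factors are differentiated. So all terms containing derivatives of $\chi$ are bounded by \eqref{eq:codim3}, and
\[
h^2\int\chi m\Big(|\partial_\theta u|^2-\frac{1+c\eps}4|u|^2\Big)\le c\,\Xi .
\]
The function $\chi m$ does not depend on $\theta$, and the region where $r$ is bounded below contributes $O(1)$. Thus \eqref{eq:circle} yields
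\[
\int\chi\langle r/h\rangle^{-3}|u|^2\le c\int_{\mathcal P}|u|^2+ch\,\Xi .
\]

Step 3: Conclusion. Put $\sigma_{\mathcal F}:=\langle\dist(\cdot,\mathcal F)/h\rangle^{-3}$. Where $\chi\ne1$ we have $\dist(x,E_i)\le c(\dist(x,\mathcal F)+h)$ for some $i$, so \eqref{eq:codim3} applies. Hence $\int\sigma_{\mathcal F}|u|^2\le c\int_{\mathcal P}|u|^2+ch\,\Xi$. Testing \eqref{eq:set} with $\sigma_{\mathcal F}u$ gives the same bound for $\int\sigma_{\mathcal F}|h\nabla u|^2$. We cover $\mathcal P$, with bounded overlap, by its intersections with balls of radius $h$ centred in $\mathcal P$. Then \eqref{eq:poin} and \eqref{eq:G} give
\[
\int_{\mathcal P}|u|^2\le c\int_{\mathcal P}|h\nabla u|^2+ch\,\Xi .
\]
Finally we multiply by $\beta_h$, use \eqref{eq:beta} and $\beta_h\le cV$ on $\mathcal P\cap\Omega$, and sum over the faces.
\end{proof}

\begin{prop}\label{prop:Phi}
If \eqref{eq:set} holds, then $\Phi\le c$, $\|h\partial_\n u\|_{L_2(\partial\Omega)}\le c$ and $\|G\|^2\le ch$.
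\end{prop}

\begin{proof}
Tile $\R^n$ by cubes of side $h$. In each cube meeting $\Omega$, choose $z_j\in\Omega$ at which $V$ is at least half its supremum over the cube. Then
\[
W(x)\le1+c\sum_jV(z_j)e^{-\Lambda|x-z_j|/h}.
\]
Let $S_j$ be the slab which Lemma \ref{lem:slab} assigns to $z_j$, and put $\varrho_j(x):=\langle(x-z_j)/h\rangle$. After a rigid motion and scaling, Lemma \ref{lem:cauchy} gives
\[
\Phi^2\le c+c\sum_jV(z_j)\Big(\int_{S_j\cap\Omega}\varrho_j^{-2M}|h\nabla u|^2+\int\varrho_j^{-2M}|G|^2\Big).
\]
For $2M>N+n$ the sum $\sum_j\varrho_j^{N-2M}$ is uniformly bounded. Therefore, by Lemmas \ref{lem:slab} and \ref{lem:edge} and by \eqref{eq:G},
\[
\Phi^2\le c+c\int_\Omega(1+V+\beta_h\sigma)|h\nabla u|^2+c\beta_h\|G\|^2\le c(1+\Phi).
\]
So $\Phi\le c$. The other bounds follow from \eqref{eq:mor} and \eqref{eq:G}.
\end{proof}

\subsection{Propagation and exponential decay}

We use semiclassical measures as in \cite[Chapter 5]{Zwo}. Let $H_p$ be the Hamiltonian vector field of $p(x,\xi):=|\xi|^2-1$. For $(x,\xi')\in T^*\partial\Omega$ with $|\xi'|\le1$, put $\xi^\pm:=\xi'\mp\sqrt{1-|\xi'|^2}\,\n$. The following is the main theorem of \cite{BDL}, applied to measures independent of time. The equation goes back to \cite{GL}.

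\begin{thm}[\cite{BDL}]\label{thm:BDL}
Let $\mu$ and $\nu$ be finite non-negative measures on $\overline\Omega\times\{|\xi|=1\}$ and on $\{(x,\xi')\in T^*\partial\Omega\,|\,|\xi'|\le1\}$, respectively. Assume that
\begin{equation}\label{eq:GL}
\int H_pa\dd\mu=-\int\frac{a(x,\xi^+)-a(x,\xi^-)}{2\sqrt{1-|\xi'|^2}}\dd\nu\qquad(a\in C_c^\infty(T^*\R^n)),
\end{equation}
where the quotient is extended by continuity to $|\xi'|=1$. Then $\supp\mu$ is a union of maximal generalized bicharacteristics.
\end{thm}

The usual derivation of \eqref{eq:GL} requires $\|f\|\to0$. We adapt it to sources which are small only in the weighted norm.

\begin{prop}\label{prop:prop}
Consider a sequence of solutions of \eqref{eq:set} with $h\to0$, $\|u\|\to1$ and $\|W^{-1/2}f\|\to0$. Then a subsequence has a semiclassical measure $\mu$ of mass one whose support is a union of maximal generalized bicharacteristics.
\end{prop}

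\begin{proof}
By Proposition \ref{prop:Phi} we may assume that $u$ and $h\partial_\n u|_{\partial\Omega}$ have finite semiclassical measures $\mu$ and $\nu$. Since $\|G\|\to0$, we have
\begin{equation}\label{eq:osc}
\|(1-\chi(hD))(u,h\nabla u)\|\to0
\end{equation}
for every $\chi\in C_c^\infty(\R^n)$ equal to $1$ near the unit sphere. So $\mu$ has mass one and is supported in $\overline\Omega\times\{|\xi|=1\}$.

It remains to verify \eqref{eq:GL} locally. Near a boundary point we use normal coordinates $(x',y)$, in which $\Omega=\{y>0\}$, with dual variables $(\xi',\eta)$ and volume density $J$. Then $v:=J^{1/2}u$ and $s:=h\partial_yv$ satisfy
\[
h\partial_ys=-Rv-h\tilde f,\qquad v|_{y=0}=0,\qquad\|W^{-1/2}\tilde f\|\to0 .
\]
Here $R=1+h^2\sum_{j,l<n}\partial_j\gamma^{jl}(x',y)\partial_l$ is symmetric in $L_2(\mathrm dx')$. If $r$ denotes its principal symbol, then $p=\eta^2-r$.

Let $q_0,q_1$ be real functions of $(x',y,\xi')$ whose Fourier transforms in $\xi'$ are smooth and compactly supported, with $(x',y)$ in the chart. Let $Q_0,Q_1$ be their semiclassical Weyl quantizations in $x'$. The kernels of these selfadjoint operators are $O(h^{1-n})$ and are supported within distance $O(h)$ of the diagonal. Hence they are uniformly bounded on $L_2$ with weight $W$. With inner products in $L_2(\mathrm dx')$, define
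\[
j_0(y):=2\Im\langle v|Q_0s\rangle,\qquad j_1(y):=\langle s|Q_1s\rangle+\Re\langle v|Q_1Rv\rangle .
\]
Differentiating in $y$, we find
\begin{align*}
j_0'&=2\Im\langle v|Q_0's\rangle-\tfrac\ii h\langle v|[R,Q_0]v\rangle-2\Im\langle Q_0v|\tilde f\rangle,\\
j_1'&=\langle s|Q_1's\rangle+\Re\langle v|(Q_1R)'v\rangle+\tfrac1h\Re\langle s|[R,Q_1]v\rangle-2\Re\langle Q_1s|\tilde f\rangle .
\end{align*}
We integrate over $y>0$. The terms containing $\tilde f$ are at most $c\Phi\|W^{-1/2}\tilde f\|$ and tend to zero. By \eqref{eq:osc}, a cut-off in $\eta$ may be inserted in the other terms. They therefore converge to the integrals against $\mu$ of
\[
2\eta\partial_yq_0-\{r,q_0\}\qquad\text{and}\qquad\eta^2\partial_yq_1+\partial_y(q_1r)-\eta\{r,q_1\},
\]
where the Poisson brackets are taken in $(x',\xi')$. On $\{p=0\}$ these functions equal $H_pq_0$ and $H_p(\eta q_1)$. Since $j_0(0)=0$ and $j_1(0)\to\int q_1|_{y=0}\dd\nu$, we obtain
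\begin{equation}\label{eq:tang}
\int H_p(q_0+\eta q_1)\dd\mu=-\int q_1|_{y=0}\dd\nu .
\end{equation}
By approximation in $C^1$, this holds for all $q_0,q_1\in C_c^\infty$ supported in the chart. Taking $q_1$ supported in $\{r<0\}$ shows that $\nu$ vanishes for $|\xi'|>1$.

By Malgrange's division theorem \cite[Section 7.5]{Hor}, every $a\in C_c^\infty$ supported in the chart can be written as $a=q_0+\eta q_1+qp$, with $q$ smooth and $q_0,q_1\in C_c^\infty$ independent of $\eta$. The function $H_p(qp)$ vanishes on $\supp\mu$, and $q_1|_{y=0}$ is the quotient in \eqref{eq:GL}. Thus \eqref{eq:tang} is \eqref{eq:GL}. Near an interior point the same computation applies in Cartesian coordinates, with no boundary term. Theorem \ref{thm:BDL} completes the proof.
\end{proof}

We can now prove our main result.

\begin{thm}\label{thm:main}
Let $\Omega\subseteq\R^n$ be a bounded domain with smooth boundary, and let $g\not\equiv0$ be a scalar kernel satisfying Hypotheses (a)--(c). If $b:\Omega\to[0,1]$ is admissible and satisfies the geometric control condition, then \eqref{eq:wave} is exponentially stable.
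\end{thm}

\begin{proof}
Suppose that \eqref{eq:test} fails. Then there is a sequence of solutions with $h$ bounded, $\|u\|=1$ and
\[
\|f\|+\|(1+V)^{-1/2}F\|+\|V^{1/2}h\nabla u\|\to0 .
\]
We may assume $h\to h_*\ge0$. If $h_*>0$, then $u$ is bounded in $H_0^1(\Omega)$. A weak limit point has norm one, solves $-h_*^2\Delta u=u$, and has vanishing gradient on $\omega\cap\Omega$. So it vanishes on this non-empty open set, and hence everywhere by analyticity. This is impossible, and therefore $h\to0$.

To remove the divergence term, put $L:=\Lambda+1$ and let $w\in H_0^1(\Omega)$ solve
\[
(-h^2\Delta+L^2)w=hf+h^2\dive F .
\]
Testing with $W^{-1}w$ and using $|h\nabla W|\le\Lambda W$, we get
\[
\|W^{-1/2}(w,h\nabla w)\|\le ch\|W^{-1/2}(f,F)\|=o(h).
\]
As $W\le2/h$, also $\|W^{1/2}(w,h\nabla w)\|\to0$. The function $u-w$ solves $(-h^2\Delta-1)(u-w)=(L^2+1)w$ and lies in $H^2(\Omega)\cap H_0^1(\Omega)$. We call it $u$ again. It satisfies the assumptions of Proposition \ref{prop:prop}, and still $\|V^{1/2}h\nabla u\|\to0$.

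Each point of $\omega$ has a neighbourhood in $\R^n$ on which $h\nabla u\to0$ in $L_2$. By \eqref{eq:poin} and $\|G\|\to0$, we have $u\to0$ in $L_2$ on a smaller neighbourhood. So $\mu$ vanishes over $\omega$. But $\supp\mu$ contains a maximal generalized bicharacteristic, and this contradicts the geometric control condition.
\end{proof}

\begin{rem}
By Remark \ref{rem:energy}, the conclusion is stable under small delay terms and gives exponential decay of the energy in the history setting. By Theorem \ref{thm:crit}, it extends to every kernel $k$ satisfying (a)--(c) with $c^{-1}g(t)b\le k(t)\le cg(t)b$. This includes anisotropic relaxation tensors which do not commute. For unbounded kernels we do not know whether the theorem holds for general Lipschitz domains in (I).
\end{rem}

\subsection{A counterexample}

Some condition on $b$ is necessary as soon as $g$ is unbounded. Thin absorbing layers placed at the nodes of the strain can reflect a wave almost without loss. The idea is taken from the Borrmann effect in X-ray diffraction \cite{BC}.

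\begin{thm}\label{thm:counter}
Let $\Omega=\,]0,3[$, let $g$ satisfy (a)--(c), and let $\varpi$ be a modulus with $\sup_{h\le1}\beta_h\varpi(h)=\infty$. Then there is $b:\Omega\to[0,1]$ with modulus $\varpi$ which satisfies the geometric control condition and for which \eqref{eq:wave} is not exponentially stable. If $g$ is unbounded, we may take $\varpi=1$, and $b$ is then the indicator function of a union of intervals.
\end{thm}

\begin{proof}
Choose $h_j\to0$ with $\beta_{h_j}\varpi(h_j)\to\infty$, and define $\eps_j\in\,]0,1[$ by
\[
\eps_j^3\,\beta_{h_j}\varpi(\eps_jh_j)=1 .
\]
Since $\varpi(\eps h)\ge\eps\varpi(h)$, we have $\eps_j\to0$. Since $\beta_h\le1/h$, we have $h_j\le\eps_j^3$. Passing to a subsequence, we assume $\eps_1<1/10$ and $\eps_{j+1}\le h_j^2$. Let $E_j$ be the union of the closed intervals of radius $\eps_jh_j$ around the zeros of $\cos(x/h_j)$ in $[1+\eps_j,1+2\eps_j]$. The number $N_j$ of these intervals is comparable to $\eps_j/h_j$. Put
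\[
b_j:=\big(\varpi(\eps_jh_j)-\varpi(\dist(\cdot,E_j))\big)_+,\qquad b:=\sup_jb_j .
\]
As $\varpi$ is subadditive, $b$ has modulus $\varpi$. It is bounded below on an interval, which in one dimension gives the geometric control condition. The $b_j$ have disjoint supports, which move to the left as $j$ grows.

Fix $j$ and drop it from $h$, $\eps$ and $N$. On $E_j$ we have $V=\eps^{-3}$. On $\supp b_j$, which has measure at most $c\eps^2$, we have $V\le\eps^{-3}$ and $|\cos(x/h)|\le2\eps$. Let $A$ be smooth, equal to $1$ on the left of $E_j$, locally constant off $E_j$, and decreasing by $1/N$ across each interval of $E_j$. We can arrange $|A'|\le c\eps^{-2}$ and $h|A''|\le c\eps^{-3}$. Define
\[
\tau:=A\cos(x/h),\qquad u:=-h\tau',\qquad F:=\frac{\tau-hu'}h=-2A'\sin(x/h)+hA''\cos(x/h).
\]
Then $u\in H^1_0(\Omega)$ and $(-h^2\partial_x^2-1)u=h^2F'$. Moreover, $u=\sin(x/h)$ on $[0,1]$, so $\|u\|$ is bounded below. The function $F$ is supported in $E_j$ and $|F|\le c\eps^{-2}$. Hence
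\[
\|(1+V)^{-1/2}F\|^2\le c\,\eps^3\eps^{-4}\eps^2=c\eps .
\]
On $\supp b_j$ we have $|hu'|\le2\eps+ch\eps^{-2}\le c\eps$. On $\supp b_i$ with $i<j$, the function $u$ vanishes. The supports with $i>j$ lie in $[1,1+3h^2]$, where $|hu'|\le1$. Therefore
\[
\|V^{1/2}hu'\|^2\le c\,\eps^{-3}\eps^2\eps^2+3\beta_hh^2\le c\eps+3h .
\]
Letting $j\to\infty$, we see that \eqref{eq:test} fails.
\end{proof}

\begin{rem}
With the same $b$ and any bounded kernel $g\not\equiv0$ satisfying (a) and (b), the string is exponentially stable by Theorem \ref{thm:main}, so \eqref{eq:obs} holds with $B=b^{1/2}$. Thus, among the scalar kernels satisfying (a)--(c), observability implies exponential stability for all $b$ exactly when $g$ is bounded. Likewise, geometric control implies exponential stability for all $\Omega$ and all $b$ with modulus $\varpi$ exactly when $\varpi(h)\,h^{-1}\int_0^hg$ stays bounded as $h\to0$.
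\end{rem}

\end{document}
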